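# When Do Random Matrices with Correlated Elements Follow a Brownian Ensemble?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shukla proposed that the level correlations of random matrices with correlated elements are those of a single parametric Brownian ensemble. We examine this proposal rigorously in the critical regime, where the matrix elements are comparable to the level spacing. We construct the limiting level statistics for perturbations with arbitrary correlations, and obtain a necessary and sufficient condition for them to be Brownian. For two interacting fermions in a chaotic dot, the condition becomes an explicit test on the interaction. An interaction $r^{-\gamma}$ in $d$ dimensions passes it exactly when $\gamma\ge d/2$.

## I. INTRODUCTION

An interaction couples the levels of a disordered system through matrix elements which are both random and correlated. Its natural measure is the ratio $\Lambda$ of the mean square matrix element to the squared level spacing. At finite $\Lambda$ the level statistics is intermediate between that of the unperturbed system and that of Wigner and Dyson. The standard model of this critical regime is Dyson's Brownian ensemble [1], in which the perturbation is a GOE or GUE matrix. With a Poisson initial spectrum it is the Rosenzweig–Porter model, whose two-point function is known in the unitary case [2].

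Shukla [3] argued that ensembles with correlations of any order, and hence interacting disordered systems, are described by the same one-parameter family. The argument is a formal change of variables in a diffusion equation. The remaining parameters survive in the initial condition, so it does not decide whether the local statistics depends on them.

Later rigorous work has concentrated on the two ends of the transition. Universality is known for mean-field matrices with decaying correlations [4], and for Brownian ensembles with $\Lambda$ growing as a power of the matrix size [5]. Stability of the initial statistics is known below the critical scale [6]. Recent local laws allow an arbitrary unperturbed Hamiltonian, but concern Wigner perturbations and scales above the level spacing [7]. A different crossover, from GOE to GUE, is treated for independent entries in [8].

At finite $\Lambda$ the evidence points both ways. Perturbative and numerical studies of coupled chaotic systems support single parameter scaling [9]. Craps, De Clerck, Evnin and Pavlov [10] find numerically that the crossover depends on the distribution of the matrix elements, though not on their correlations. We know of no limit theorem for correlated perturbations in this regime.

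Here we prove three results.

1. The local spectrum is determined by a finite block of a renormalized perturbation (Theorem 1). The hypotheses on the matrix elements involve only fourth-order moments.
2. For an arbitrarily correlated off-diagonal perturbation, the Brownian description holds for every initial spectrum if and only if randomly chosen principal submatrices are asymptotically GOE or GUE (Theorem 2). The proposal of [3] thus holds for many ensembles which have no density at all, and fails for some of the form considered there.
3. For two fermions with any interaction without a mean-field part, we determine exactly when the crossover is Brownian, and compute $\Lambda$ (Theorem 3).

Section II gives the reduction to a finite block and Section III the criterion. Section IV contains the examples, and Section V concludes. Supporting estimates are proved in the appendices.

## II. REDUCTION TO A FINITE BLOCK OF MATRIX ELEMENTS

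### A. Setting and statement

We measure energies from a reference point, in units of the local level spacing, and write
$$H=D+V,\qquad D={\rm diag}(x_1,\dots,x_N),\qquad |x_1|\le|x_2|\le\cdots .$$
The matrix $V$ is Hermitian, and both $D$ and $V$ may be random. The *corner* $Y_{[n]}$ of a matrix $Y$ is its upper left $n\times n$ block. Spectra are regarded as point processes with the vague topology.

We write $\mathbb E_x$ for expectation given the levels. The letter $A$ denotes a function of the levels which is tight in $N$. The *iterated limit* means $N\to\infty$ followed by $n\to\infty$, in probability. We make two assumptions.

**(A1)** For each $n$, $(x_1,\dots,x_n)$ converges in law to $(\xi_1,\dots,\xi_n)$. For $n>A$,
$$|x_n|\ge n/A,\qquad \Big|\sum_{k>n}x_k^{-1}\Big|\le A .$$
The last sum tends to a constant $h$ in the iterated limit.

**(A2)** There is $\delta>0$ such that, for all $i,j,n$ and all real $q_1,\dots,q_n$ with $\sum q_k=0$ and $|q_k|\le 1/n$,
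$$\mathbb E_x|V_{ij}|^4\le A,\qquad \mathbb E_x\Big|\sum_{k\le n}q_kV_{ik}V_{kj}\Big|^2\le An^{-\delta}.$$

Assumption (A1) holds at the centre of a uniform spectrum. It also holds, with $\xi$ Poisson, for independent levels having a common bounded Hölder density which is positive at the reference energy (Appendix C). Assumption (A2) will be automatic in our applications.

Let $G$ be an infinite GOE ($\beta=1$) or GUE ($\beta=2$) matrix with $\mathbb E|G_{12}|^2=1$, independent of $\xi$. We identify $\xi$ with a diagonal matrix.

**Theorem 1.** *Assume (A1) and (A2).*

*(a) Suppose that $\|(1+hV/N)^{-1}\|$ is tight, which is no restriction if $h=0$. Put $T=V(1+hV/N)^{-1}$. For every $f\in C_c(\mathbb R)$,*
$${\rm Tr}f(H)-{\rm Tr}f\big((D+T)_{[n]}\big)\to0\tag{1}$$
*in the iterated limit, with $n$ running through powers of 2. If the corners of $(D,T)$ converge in law to those of $(\xi,X)$, the spectra of $(\xi+X)_{[n]}$ converge in probability to a point process $\Pi(\xi,X)$. The spectrum of $H$ then converges in law to $\Pi(\xi,X)$.*

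*(b) If the corners of $(D,V)$ converge in law to those of $(\xi,\sqrt\Lambda\,G)$, the spectrum of $H+h\Lambda$ converges in law to*
$$\mathcal B_\beta(\xi,\Lambda):=\Pi(\xi,\sqrt\Lambda\,G).$$

The choice $V=\sqrt\Lambda\,G_{[N]}$ in (b) identifies $\mathcal B_\beta(\xi,\Lambda)$ as the local limit of the Brownian ensemble.

### B. Elimination of distant levels

The difficulty is that $\sum 1/|x_k|$ diverges, so distant levels cannot be bounded in absolute value. We arrange for a cancellation at every dyadic scale.

Let $\omega=\lceil\log_2N\rceil$ and $n_r=\min(2^r,N)$ for $0\le r\le\omega$. Let $P_r$ be $1/n_r$ times the projection on the first $n_r$ coordinates. Define
$$\|Y\|_{pq}^2={\rm Tr}\,(P_pYP_qY^*),\qquad \|Y\|_*=\max_{p,q}\|Y\|_{pq}.$$
Thus $\|Y\|_{pq}$ is the root mean square entry of the upper left $n_p\times n_q$ block.

A diagonal matrix $Q$ has *scale* $r$ and *size* $s$ if $|Q|\le sP_r$. For such a matrix, the Hilbert–Schmidt product inequality gives
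$$\|YQY'\|_{pq}\le s\|Y\|_{pr}\|Y'\|_{rq}.\tag{2}$$

**Lemma 1** (proved in Appendix A). *Assume (A2), and let $Q$ be real and traceless, of scale $r$ and size 1. It may depend on the levels. Then*
$$\mathbb E_x\|V\|_*^4\le C_\delta A,\qquad \mathbb E_x\|VQV\|_*^2\le C_\delta A\,2^{-\delta r/2}.$$

**Lemma 2.** *Let $Q=\sum_aQ_a$ be a finite sum of diagonal matrices of size $s$ and arbitrary scales. Give $Q_a$ the weight $w_a=(s\|TQ_aT\|_*)^{1/2}$. Then*
$$\|TQ_{a_1}T\cdots Q_{a_m}T\|_*\le\|T\|_*\,w_{a_1}\cdots w_{a_m}.\tag{3}$$
*If $\sum w_a<1$, then $1+QT$ is invertible and $T(1+QT)^{-1}=\sum_m(-1)^mT(QT)^m$.*

*Proof.* Bracket the factors $TQ_{a_i}T$ with $i$ odd, and apply (2) at the remaining $Q$'s. Do the same with $i$ even. The product of the two bounds is $\|T\|_*^2s^m\prod_i\|TQ_{a_i}T\|_*$, which proves (3). If $\sum w_a<1$, the powers of $QT$ therefore decay geometrically. ∎

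*Proof of Theorem 1(a).* Put $S=(1+hV/N)^{-1}$. After discarding an event of arbitrarily small probability, we may take $A$, $\|V\|_*$ and $\|S\|$ to be bounded by constants.

Since $S=1-hVP_\omega S$, eq. (2) gives
$$\|SY\|_*\le(1+|h|\,\|V\|_*\|S\|)\,\|Y\|_*,$$
and likewise for $YS$. Hence $\|T\|_*\le C$. Also $TQT=SVQVS$, so $\|TQT\|_*\le C\|VQV\|_*$.

Fix a disc $|z|<R$ containing the support of $f$ and the point $z={\rm i}$. Take $\nu=2^{r_0}>A$ so large that $|x_k|\ge2R$ for $k>\nu$. Let $Q(z)$ be diagonal, with entries $(x_k-z)^{-1}$ for $k>\nu$ and zero otherwise. The Schur complement of $H-z$ on the first $\nu$ coordinates is
$$\big(D-z+V(1+QV)^{-1}\big)_{[\nu]}=\Big(D-z+T\big(1+(Q-h/N)T\big)^{-1}\Big)_{[\nu]}.\tag{4}$$
Here we used $1+QV=(1+(Q-h/N)T)(1+hV/N)$.

Let $h_r=\sum_{k>n_r}x_k^{-1}-h$, so that $h_\omega=-h$. For $r>r_0$ define
$$Q_r(z)={\rm diag}\Big(\frac{\mathbf 1(n_{r-1}<k\le n_r)}{x_k-z}\Big)+h_rP_r-h_{r-1}P_{r-1}.\tag{5}$$
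This matrix has scale $r$ and bounded size. Moreover $Q_r(0)$ is traceless, and $Q_r(z)-Q_r(0)$ has size $O(2^{-r})$. The sum over $r$ telescopes:
$$Q-h/N=h_{r_0}P_{r_0}+\sum_{r_0<r\le\omega}Q_r.\tag{6}$$
For $(D+T)_{[n]}$ with $n=2^{r_1}$, the Schur complement is the right side of (4) with $Q-h/N$ replaced by
$$h_{r_0}P_{r_0}+\sum_{r_0<r\le r_1}Q_r-h_{r_1}P_{r_1}.\tag{7}$$

By Lemma 1, the weight of $Q_r(z)$, maximized over the disc, has expectation at most $C2^{-cr}$ for some $c>0$. By (2), the weight of $h_rP_r$ is at most $C|h_r|^{1/2}$. We can therefore fix $r_0$ so that the terms common to (6) and (7) have total weight at most $1/4$, outside an event of arbitrarily small probability for large $N$.

The total weight $\theta$ of all the other terms tends to zero in the iterated limit. When $\theta\le1/4$, Lemma 2 shows that the two series differ in $\|\cdot\|_*$ by at most
$$\|T\|_*\big[(3/4-\theta)^{-1}-(3/4)^{-1}\big]\le4\|T\|_*\theta .$$
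As $\nu$ is fixed, the determinants $F(z)$ and $F_n(z)$ of the two Schur complements are analytic and bounded in probability on the disc. Their difference tends to zero uniformly.

Lemma 2 also shows that the eliminated blocks are invertible. The zeros of $F$ and $F_n$ in the disc are thus the eigenvalues of the two matrices, with multiplicity. The inverse of a Schur complement is a corner of a resolvent, so $|F({\rm i})|\ge1$ and $|F_n({\rm i})|\ge1$.

The analytic functions with $|F|\le C$ and $|F({\rm i})|\ge1$ form a compact set. Extend $f$ to a continuous function compactly supported in the disc. By Hurwitz's theorem, the sum of $f$ over the zeros is continuous on that set, hence uniformly continuous. This proves (1).

If the corners converge, apply (1) with two values of $n$ and let $N\to\infty$. This shows that ${\rm Tr}f((\xi+X)_{[n]})$ is Cauchy in probability for every $f$. Hence $\Pi(\xi,X)$ exists, and (1) identifies it as the limit of the spectrum of $H$. ∎

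### C. Gaussian corners

*Proof of Theorem 1(b).* The matrix $P_{q+1}-P_q$ is traceless, of scale $q+1$ and size 1. Summing Lemma 1 over $q\ge r$ gives
$$\|V^2/N-VP_rV\|_*\to0\tag{8}$$
as $N\to\infty$ and then $r\to\infty$. The law of large numbers for $G$ now yields $(V^2)_{ij}/N\to\Lambda\delta_{ij}$ for fixed $i,j$. By cyclicity of the trace,
$$\|VP_rV\|_{\omega\omega}=\|V^2/N\|_{rr}\to\Lambda2^{-r/2}.$$
Using (8) again, $\|V\|^2/N^2\le\|V^2/N\|_{\omega\omega}\to0$. Part (a) therefore applies. Finally,
$$T=V-hV^2/N+h^2VTV/N^2 .$$
The $(i,j)$ entry of the last term is at most $h^2\|T\|\sqrt{(V^2)_{ii}(V^2)_{jj}}/N^2$, which tends to zero. Thus $X=\sqrt\Lambda\,G-h\Lambda$. ∎

## III. A CRITERION FOR SINGLE PARAMETRIC LEVEL STATISTICS

Now let $V$ be any Hermitian ensemble, possibly deterministic, with
$$N^{-2}\sum_{i,j}\mathbb E|V_{ij}|^4+N^{-1}\sum_i\mathbb E|V_{ii}|^4\le C.\tag{9}$$
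Levels obeying (A1), independent of $V$, are placed on the diagonal in uniformly random order. This includes independent, identically distributed site energies.

Once the sites are relabelled by increasing $|x_k|$, the corners of $V$ are principal submatrices on randomly chosen sites. We call them *samples*. An infinite Hermitian array is *exchangeable* if its law is invariant under simultaneous permutations of rows and columns.

**Theorem 2.** *In this setting (A2) holds. Moreover:*

*(a) If $h=0$, the spectrum of $H$ converges along a subsequence. The possible limits are exactly the processes $\Pi(\xi,X)$ with $X$ exchangeable, independent of $\xi$, and having finite fourth moments.*

*(b) Let $V$ be real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with i.i.d. diagonal entries independent of the other entries. Fix $\Lambda>0$. The spectrum of $H+h\Lambda$ converges to $\mathcal B_\beta(\xi,\Lambda)$ for every level sequence obeying (A1) if and only if the samples converge in law to the corners of $\sqrt\Lambda\,G$.*

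*(c) Let $\xi$ be Poisson of unit intensity and let $X$ be as in (a). Suppose that $\Pi(\xi,\lambda X)$ has the law of $\mathcal B_\beta(\xi,\Lambda)$ along some sequence $(\lambda,\Lambda)\to(0,0)$ with $\lambda>0$. Then $|X_{12}|$ is distributed as a constant multiple of $|G_{12}|$.*

### A. Classification of the limits

Put $Y_k=V_{ik}V_{kj}$. By permutation invariance, $\mathbb E_xY_k\bar Y_l$ takes a single value whenever $k,l$ are distinct and outside $\{i,j\}$. Since $\sum q_k=0$, this value can be subtracted from every term of
$$\mathbb E_x\Big|\sum_kq_kY_k\Big|^2=\sum_{k,l}q_kq_l\,\mathbb E_xY_k\bar Y_l.\tag{10}$$
Only $O(n)$ terms remain, each $O(n^{-2})$ by (9). Thus (A2) holds with $\delta=1$.

The samples are tight, and their limits are exchangeable with finite fourth moments. Every such array $X$ arises from $V=X_{[N]}$. Theorem 1 now gives (a) and the "if" part of (b).

### B. Necessity of Gaussian samples

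Scale $\Lambda$ to 1, and let $X$ be a subsequential limit of the samples. For any real $x_1,\dots,x_k$, take the levels
$$x_1,\dots,x_k,\ b,-b,2b,-2b,\dots$$
They obey (A1) with $h=0$. As $b\to\infty$, Lemma 3 of Appendix B, with $\nu=k$, $\lambda=1$ and $B=O(1/b)$, shows that the first $k$ levels decouple. Hence $x+X_{[k]}$ and $x+G_{[k]}$ have the same spectral law for every real diagonal $x$.

The case $k=1$ shows that the diagonal of $X$ has the law of that of $G$. It is independent of the off-diagonal part $Y$ of $X$. Gaussian convolution in $x$ is injective on bounded continuous functions, so
$${\rm spec}(x+Y_{[k]})\overset{d}{=}{\rm spec}(x+G^\circ_{[k]})\quad\text{for all }x,\tag{11}$$
where $G^\circ$ is $G$ with its diagonal removed.

We use the Aldous–Hoover theorem [11]. It provides independent uniform variables $\alpha,\zeta_1,\zeta_2,\dots$, given which the $Y_{ij}$, $i<j$, are independent. The conditional law of $Y_{ij}$ is a fixed function of $(\alpha,\zeta_i,\zeta_j)$.

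If $f(\bar y)=\overline{f(y)}$, then $W_f(\zeta_1,\zeta_2)=\mathbb E[f(Y_{12})\,|\,\alpha,\zeta_1,\zeta_2]$ is a Hermitian kernel on $[0,1]$, and
$$\mathbb E\,f(Y_{12})f(Y_{23})f(Y_{34})f(Y_{41})=\mathbb E\,{\rm Tr}\,W_f^4.\tag{12}$$
The use of the four-cycle below follows the theory of quasirandom graphs [12].

*Moduli.* Eq. (11) with $k=2$ gives $|Y_{12}|\overset d=|G_{12}|$. Next take $k=4$ and $x=(b,0,b,0)$ with $b\to\infty$. The two upper eigenvalues sum to
$$2b+b^{-1}\big(|Y_{12}|^2+|Y_{23}|^2+|Y_{34}|^2+|Y_{41}|^2\big)+O(b^{-2}).$$
The bracket therefore has the same law as for $G$. With $f(y)=e^{-t|y|^2}$, eq. (12) becomes
$$\mathbb E\,{\rm Tr}\,W_f^4=\big(\mathbb E\langle1,W_f1\rangle\big)^4.$$
But ${\rm Tr}\,W_f^4\ge\langle1,W_f1\rangle^4$, with equality only for a constant kernel. By Jensen's inequality, $W_f$ is a deterministic constant. Taking all rational $t>0$, the conditional law of $|Y_{12}|$ is almost surely that of $|G_{12}|$.

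*Phases, $\beta=2$.* Let $W_{jl}$ be the kernel of $f(y)=y^j\bar y^{\,l}$. We prove that $W_{jl}=0$ for $j\ne l$, by induction on $m=j+l$.

Expand $(\det Y_{[4]})^m$ in monomials. In each monomial, every index occurs $m$ times as a row and $m$ times as a column. Call an edge *unbalanced* if its entry and the conjugate entry have different exponents. Monomials without unbalanced edges have the same mean for $Y$ and $G^\circ$. The others have mean zero for $G^\circ$. By induction they also have mean zero for $Y$, unless every unbalanced edge has degree at least $m$.

Consider a monomial of this last kind. No vertex meets exactly one unbalanced edge. A vertex meeting two has exhausted its degree $2m$ and meets no other edge. The unbalanced edges therefore form a cycle, each with degree exactly $m$. A triangle would isolate the fourth vertex, which is impossible since the diagonal vanishes. Only the three four-cycles remain.

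Restricted to the cycle $1234$, the determinant is $|Y_{12}Y_{34}-Y_{14}Y_{32}|^2$. Expanding its $m$th power and using (11) and (12), we obtain
$$0=3(-1)^m\sum_{j+l=m,\ j\ne l}\binom mj^2\,\mathbb E\,{\rm Tr}\,W_{jl}^4 .$$
Each trace is nonnegative, so each kernel vanishes.

*Signs, $\beta=1$.* Call an edge unbalanced if its degree is odd, and induct on odd $m$. The same argument gives $\binom{2m}{m}\mathbb E\,{\rm Tr}\,W_f^4=0$ for $f(y)=y^m$.

In both cases all conditional moments of $Y_{12}$ equal those of $G_{12}$. Hence $X\overset d=G$, which proves (b).

### C. Poisson initial spectrum

Let $p(\lambda,\ell)$ be the probability that $\Pi(\xi,\lambda X)$ has two points in $(-1,1)$ at distance less than $\ell$. Appendix B proves that
$$\frac{p(\lambda,\ell)}{\ell}\to2\,\mathbb E\big(1-4a^2|X_{12}|^2\big)_+^{1/2}\qquad(\ell\to0,\ \lambda/\ell\to a<\infty).\tag{13}$$
This is a rigorous form of the two-level approximation of [13].

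Under the hypothesis of (c), put $\mu=\max(\lambda,\sqrt\Lambda)$. Pass to a subsequence with $\lambda/\mu\to a$ and $\sqrt\Lambda/\mu\to b$. Applying (13) to $X$ and to $G$ with $\ell=\mu\sqrt u$ gives
$$\mathbb E(u-4a^2|X_{12}|^2)_+^{1/2}=\mathbb E(u-4b^2|G_{12}|^2)_+^{1/2}\qquad(u>0).$$
A Laplace transform in $u$ yields $a|X_{12}|\overset d=b|G_{12}|$. Since $\max(a,b)=1$, we must have $a>0$. This proves (c). ∎

## IV. EXAMPLES

### A. Gaussian and non-Gaussian ensembles

Let $V_{ij}=\sqrt\Lambda\,g_{|i-j|}$ for $i\ne j$, with independent standard Gaussians $g_k$ and an independent GOE diagonal of the same strength. This Toeplitz ensemble has no density on matrix space, and entries far apart can be perfectly correlated. Its samples are nevertheless asymptotically GOE. Its level statistics is therefore Brownian for every $\Lambda$ and every initial spectrum obeying (A1).

In contrast, the real ensemble with density proportional to $\exp(-\sum_{i\le j}V_{ij}^4)$ has a non-Brownian crossover by Theorem 2(c). So does a centred Gaussian ensemble whose variance takes two different values on macroscopic blocks. Both have the form considered in [3].

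Finally, let $V_{ij}=g\,s_{ij}$ off the diagonal, with one Gaussian $g$ and independent signs $s_{ij}$, and add an independent GOE diagonal. The entries are Gaussian and uncorrelated, but the samples are not GOE. By Theorem 2(b), the statistics is non-Brownian for some initial spectrum. Thus the law of a single entry does not in general determine the statistics.

### B. Two interacting fermions in a chaotic dot

Consider two spinless fermions on $M$ orbitals, with
$$\mathcal H=\sum_{ij}J_{ij}a_i^\dagger a_j+\frac g4\sum_{ijkl}U_{ijkl}\,a_i^\dagger a_j^\dagger a_la_k .$$
Here $J$ is a GUE matrix with limiting density $\rho_{sc}$ on $[-2,2]$. The interaction is deterministic and satisfies
$$U_{ijkl}=-U_{jikl}=\bar U_{klij},\qquad\sum_jU_{ijkj}=0,\qquad\sum_{ijkl}|U_{ijkl}|^2=4 .$$
The second condition says that $U$ has no mean-field part. The third is the normalization ${\rm Tr}\,U^2=1$ on the two-particle space.

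Put $N=M(M-1)/2$ and $\varrho=\rho_{sc}*\rho_{sc}$. For $|E|<4$ let $H=N\varrho(E)(\mathcal H-E)$.

For a subset $I$ of the four index positions, let $U_I$ be the tensor $U/2$ read as a matrix, with the indices in $I$ labelling the rows. Define
$$\kappa=\max_{1\le|I|\le3}\|U_I\|.$$
This measures the largest single mode of the interaction in the pairing, particle-hole and single-orbital channels.

**Theorem 3.** *Let $\xi$ be Poisson of unit intensity.*

*(a) If $\kappa\to0$, then for all $|E|<4$ and $g\ge0$ the spectrum of $H+h\Lambda$ converges in law to $\mathcal B_2(\xi,\Lambda)$, where*
$$\Lambda=g^2\varrho(E)^2,\qquad h=\frac1{\varrho(E)}\,{\rm p.v.}\!\int\frac{\varrho(E+u)}u\,du .\tag{14}$$

*(b) If $\kappa\not\to0$, there is a subsequence along which the spectrum at $E=0$ converges for every $g$, and the resulting crossover is not Brownian. Precisely, there is no sequence $(g,\Lambda)\to(0,0)$ with $g>0$ along which the limit has the law of $\mathcal B_2(\xi,\Lambda)$.*

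*Proof.* The eigenvectors $\psi_a$ of $J$ are Haar distributed and independent of its eigenvalues. In the basis $\psi_a\wedge\psi_b$, the perturbation has entries $(1-M^{-1})\,g\varrho(E)\,u_{abcd}$, where
$$u_{abcd}=\frac{M^2}2\sum_{ijkl}U_{ijkl}\,\bar\psi_a(i)\bar\psi_b(j)\psi_c(k)\psi_d(l).$$

*Moments.* Consider $p$ copies of $U/2$. For a bijection $\tau$ from their $2p$ left index slots to their $2p$ right slots, let $[\tau]$ be the corresponding full contraction. It vanishes if a copy is contracted with itself. Otherwise $|[\tau]|\le1$, by merging the tensors two at a time and using the Cauchy–Schwarz inequality.

The Weingarten formula [14] expresses the mean of a product of $p$ entries as $M^{2p}\sum_{\sigma,\tau}{\rm Wg}(\sigma\tau^{-1})[\sigma]$, where $\tau$ must preserve the orbital labels. The function $M^{2p}{\rm Wg}$ is $1+O(1/M)$ at the identity and $O(1/M)$ elsewhere. Hence
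$$\mathbb E\prod_{s=1}^pu_{a_sb_sc_sd_s}=\sum_{\tau\ \text{preserving labels}}[\tau]+O(1/M),\tag{15}$$
uniformly in $U$ and the labels. In particular all moments are bounded.

*Hypotheses of Theorem 1.* Appendix C proves (A1), with $\xi$ Poisson and $h$ as in (14). It also shows that each orbital occurs in at most $An^{7/8}$ of the first $n$ levels.

In (10), the expectation takes a single value when the orbital pairs $k,l$ are disjoint from each other and from $i,j$. This follows by permuting the eigenvectors. At most $CAn^{15/8}$ terms remain after subtracting that value. Thus (A2) holds with $\delta=1/8$.

For fixed $n$, the first $n$ levels involve disjoint orbital pairs with probability tending to one (Appendix C). Any subsequential limit of the corners of $u$ is therefore an exchangeable array $X$, independent of $\xi$.

*Sufficiency.* Regard $\tau$ as a multigraph on the $p$ copies. If a component has more than two vertices, it contains two adjacent copies sharing one, two or three indices. Their contraction has Hilbert–Schmidt norm at most $\kappa$, so $|[\tau]|\le\kappa$.

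If $\kappa\to0$, only pairings of the copies survive in (15). Each pair joins an entry to its conjugate and contributes 1. This is Wick's rule for the GUE, and Theorem 1(b) gives (a).

*Necessity.* For four distinct labels, (15) gives $\mathbb E|u_{abcd}|^2=1+O(1/M)$. In the fourth moment each label can be matched in two ways, so
$$\mathbb E|u_{abcd}|^4=\sum_{I\subset\{1,2,3,4\}}{\rm Tr}\,(U_IU_I^*)^2+O(1/M)\ge2+\kappa^4-O(1/M).$$
This is the positivity behind the fourth moment theorem for Gaussian chaos [15].

Choose a subsequence along which $\kappa$ is bounded below and the corners converge. Then $\mathbb E|X_{12}|^2=1$ and $\mathbb E|X_{12}|^4>2$, whereas a standard complex Gaussian has fourth moment 2. At $E=0$ we have $h=0$, so the limit is $\Pi(\xi,g\varrho(0)X)$. Theorem 2(c) gives (b). ∎

**Corollary.** *Let the orbitals be the sites of $(\mathbb Z/L\mathbb Z)^d$, with a density-density interaction proportional to $v(r)=|r|^{-\gamma}$, $\gamma>0$. The crossover is Brownian, in the sense of Theorem 3, if and only if $\gamma\ge d/2$.*

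*Proof.* Subtract from $v$ its mean over $r\ne0$, which only shifts the energy. Call the result $w$, with $w(0)=v(0)=0$. Then
$$U_{ijkl}\propto w(i-j)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$$
has no mean-field part. The matrix readings of each of its two terms have norms $\|w\|_\infty$, $\|w\|_2$ or $\|\hat w\|_\infty$, where $\hat w(q)=\sum_rw(r)e^{{\rm i}q\cdot r}$. The last value occurs in different readings for the two terms. Therefore
$$\kappa=\frac{\|\hat w\|_\infty}{\sqrt{2M}\,\|w\|_2}+O(M^{-1/2}).$$

If $\gamma\ge d/2$, then $\|v\|_1^2=o(M\|v\|_2^2)$. Thus $\|w\|_2\sim\|v\|_2$, and $\|\hat w\|_\infty\le2\|v\|_1$ gives $\kappa\to0$.

If $\gamma<d/2$, then $M\|w\|_2^2\le CL^{2d-2\gamma}$. At the smallest nonzero wave vector,
$$L^{\gamma-d}\,\hat w\to\int_{[-1/2,1/2]^d}|y|^{-\gamma}\cos(2\pi y_1)\,dy .$$
The integral is positive because $|y|^{-\gamma}$ decreases with $|y_1|$. Hence $\kappa$ stays bounded below. ∎

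In this model a $1/r$ interaction gives a Brownian crossover in one and two dimensions, but not in three.

## V. CONCLUSION

At finite $\Lambda$, the level statistics is determined by the joint law of the renormalized matrix elements between nearby levels. The single parametric description of [3] holds when this law becomes that of the GOE or GUE, however strongly the full matrix is correlated. Theorems 2(b) and 3 show that the condition is also necessary, for general ensembles with arbitrary initial spectra and for the two-fermion problem.

These results concern fixed $\Lambda$ and bounded fourth moments. They do not cover sparse perturbations, such as a two-body interaction among three or more particles. For general ensembles with only a Poisson initial spectrum, we have a sufficient condition and a necessary one, and have not shown where the exact boundary lies.

## APPENDIX A: PROOF OF LEMMA 1

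Put $\Gamma_q=V(P_{q+1}-P_q)V$. By (A2), each entry of $\Gamma_q$ has conditional mean square at most $CA2^{-\delta q}$. The same bound holds for ${\rm Tr}\,P_p\Gamma_q$ and for $\|\Gamma_q\|_{rr}$.

The quantity $\|V\|_{pq}^2$ is symmetric in $p,q$, and
$$\|V\|_{p,q+1}^2-\|V\|_{pq}^2={\rm Tr}\,P_p\Gamma_q.$$
Up to symmetry, every pair can be reached from $(0,0)$ by such steps with $p\le q+1$. Thus
$$\|V\|_*^2\le|V_{11}|^2+\sum_q\sum_{p\le q+1}|{\rm Tr}\,P_p\Gamma_q| .$$
Minkowski's inequality gives the first claim.

For the Hermitian matrix $W=VQV$,
$$\big|\|W\|_{p,q+1}^2-\|W\|_{pq}^2\big|=|{\rm Tr}\,P_pVQ\Gamma_qQV|\le\|V\|_{pr}^2\|\Gamma_q\|_{rr}.$$
Consequently
$$\|W\|_*^2\le\sum_{p,q\le r}\|W\|_{pq}^2+2\|V\|_*^2\sum_{q\ge r}\|\Gamma_q\|_{rr}.$$
The first term has mean at most $CA(r+1)^22^{-\delta r}$ by (A2). The second has mean at most $CA2^{-\delta r/2}$ by Cauchy–Schwarz. ∎

## APPENDIX B: WEAK COUPLING

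**Lemma 3.** *Let $X$ be exchangeable with finite fourth moments. Let $\xi$ be deterministic, with*
$$|\xi_k|\ge\max(2R,\,k/B),\qquad\Big|\sum_{j=k}^m\xi_j^{-1}\Big|\le B\qquad(\nu<k\le m).$$
*For each $n>\nu$ there is a random variable $Z\ge0$, with $\mathbb EZ^2$ bounded in terms of $R$ and the law of $X$ only, having the following property. Suppose that*
$$\epsilon:=\lambda^2(1+\nu)B(1+B)^2Z<1.$$
*Then the eigenvalues of $(\xi+\lambda X)_{[n]}$ and $(\xi+\lambda X)_{[\nu]}$ can be matched within distance $\epsilon$, so that every eigenvalue of either matrix in $(-R+\epsilon,R-\epsilon)$ is matched.*

*Proof.* Use (5) and (6) with $N=n$, $h=0$ and $r_0=0$. Replace $(\xi_k-z)^{-1}$ by zero for $k\le\nu$, and include the $k=1$ entry in the term proportional to $P_0$. All terms have size $O(B)$, and $Q_r(z)-Q_r(0)$ has size $O(B^22^{-r})$. Put
$$Y=\|X_{[n]}\|_*+\sum_{r\ge1}\big\|B^{-1}X_{[n]}Q_r(0)X_{[n]}\big\|_*^{1/2}.$$
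Section III A and Lemma 1 give $\mathbb EY^4\le C$. For $T=\lambda X_{[n]}$, the total weight satisfies $\theta\le C\lambda B(1+B)^{1/2}Y$.

Take $Z=C'Y^2$ with $C'$ large. Then $\epsilon<1$ implies $\theta\le1/2$. By Lemma 2, for $|z|\le R$ the Schur complement differs from $(\xi+\lambda X)_{[\nu]}-z$ by at most $4\nu\lambda Y\theta\le\epsilon$ in operator norm.

The eliminated block has no eigenvalue in $[-R,R]$. Let $c$ be the number of its eigenvalues below $-R$, and let $\mathcal N_m(z)$ count the eigenvalues of $(\xi+\lambda X)_{[m]}$ below $z$. Additivity of inertia gives
$$\mathcal N_\nu(z-\epsilon)\le\mathcal N_n(z)-c\le\mathcal N_\nu(z+\epsilon)\qquad(-R\le z\le R).$$
Match the $j$th eigenvalue of the small matrix with the $(j+c)$th of the large one. ∎

*Proof of (13).* Apply Lemma 3 conditionally on $\xi$, with $R=2$ and $\nu=\#\{k:|\xi_k|<4\}$. The variable $\sup_{k>\nu}k/|\xi_k|$ has all moments, by Poisson tail bounds. The signs of the $\xi_k$ are independent and symmetric given their moduli. The Khintchine and Doob inequalities then show that $B$ can be chosen with all moments. Hence
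$$\mathbb P(\epsilon>\ell^{5/4})\le C\lambda^4\ell^{-5/2}=o(\ell),$$
uniformly in $n$. It therefore suffices to prove (13) for the $\nu\times\nu$ matrix, allowing $o(\ell)$ changes in $\ell$ and in the endpoints $\pm1$.

By exchangeability, given $\nu$ we may treat the levels as independent and uniform on $(-4,4)$. By Weyl's inequality, a gap below $\ell$ requires two levels within $\ell+2\lambda\|X_{[\nu]}\|$ of each other. Given $\nu$ and $X$, its probability divided by $\ell$ is thus at most $C\nu^2(1+\|X_{[\nu]}\|)$. This bound is integrable, so we may take the limit with $\nu$ and $X$ fixed.

Outside an event of probability $O(\ell^{3/2})$, such a close pair $i,j$ is unique and lies at least $\ell^{1/2}$ from the other levels. Its eigenvalues are then those of its $2\times2$ block, up to $O(\ell^{3/2})$. The squared gap of that block is
$$(\xi_i-\xi_j+\lambda X_{ii}-\lambda X_{jj})^2+4\lambda^2|X_{ij}|^2 .$$
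Integrating over $\xi_i$ and $\xi_j$, the pair contributes
$$\frac{\ell}{16}(1-4a^2|X_{ij}|^2)_+^{1/2}+o(\ell).$$
Since $\mathbb E\binom\nu2=32$, eq. (13) follows. ∎

## APPENDIX C: THE UNPERTURBED LEVELS

Let $e_a$ be the eigenvalues of $J$ and put $\Delta=1/(N\varrho(E))$. The levels are $(e_a+e_b-E)/\Delta$ with $a<b$. Poisson statistics for the analogous circular problem was proved in [16].

The GUE correlation functions are $\rho_k=\det[K(e_i,e_j)]$. We use the standard bounds
$$\rho_k\le\prod_i\rho_1(e_i),\qquad\rho_1\le CM,\qquad|K(e,e')|\le C\min\Big(M,\frac{M^{1/2}}{|e-e'|}\Big).$$
The last follows from the Christoffel–Darboux formula and the uniform boundedness of Hermite functions. We also use the bound of Götze and Tikhomirov [17],
$$|\rho_1(e)/M-\rho_{sc}(e)|\le\frac C{M(4-e^2)}\qquad(|e|\le2-CM^{-2/3}).$$
It implies $\|\rho_1/M-\rho_{sc}\|_1=O(M^{-1/2})$.

*Poisson limit.* Consider connected families of orbital pairs on $v$ orbitals, with all their levels in an interval of length $t$. Integrating along a spanning tree bounds their expected number by
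$$C_vM(t/M)^{v-1}.\tag{C1}$$
For fixed $t$ this tends to zero if $v\ge3$. Thus only disjoint pairs contribute to the limiting factorial moments.

For $k$ disjoint pairs, use one eigenvalue and the level of each pair as integration variables. The off-diagonal entries of $K/M$ tend to zero almost everywhere. The bound $\rho_{2k}\le\prod\rho_1$ supplies a dominating function which converges in $L^1$. The $k$th factorial moment of the count in a finite union of intervals $I$ therefore tends to $|I|^k$. This gives the Poisson limit.

*Counting estimate.* Let $\mathcal N_\pm(t)$ count the levels with $0<\pm x_k\le t$, and put
$$\bar{\mathcal N}_\pm(t)=\int_0^t\frac{\varrho(E\pm\Delta s)}{\varrho(E)}\,ds .$$
The kernel bound gives $\int K(e,y-e)^2de\le CM^{3/2}$ for every $y$. The level intensity is thus $\varrho(E+\Delta s)/\varrho(E)+O(M^{-1/2})$, uniformly in $s$. The same holds with $\rho_2$ replaced by $\rho_1\rho_1$.

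In the second moment of $\mathcal N_\pm(t)$, equal pairs contribute $O(t)$ and overlapping pairs contribute $O(t^2/M)$. Disjoint pairs contribute at most $(\bar{\mathcal N}_\pm+CtM^{-1/2})^2$. Hence
$$\mathbb E(\mathcal N_\pm-\bar{\mathcal N}_\pm)^2\le C(t+t^2N^{-1/4}).$$
The left side is also at most $N^2$. Combining the two bounds gives
$$\|\mathcal N_\pm(t)-\bar{\mathcal N}_\pm(t)\|_{L^2}\le Ct^{8/9}\qquad(t\ge1).\tag{C2}$$

*Assumption (A1).* By (C2), $|\mathcal N_\pm(t)-\bar{\mathcal N}_\pm(t)|\le At^{17/18}$ for all dyadic $t\ge1$, with $A$ tight. After enlarging $A$, we get $|x_n|\ge n/A$ for $n>A$, and $|x_n|\le An$ for $n\le N/A$.

Put $m=\mathcal N_+-\mathcal N_-$ and $\bar m=\bar{\mathcal N}_+-\bar{\mathcal N}_-$. With $t=|x_n|$, integration by parts gives
$$\sum_{k>n}\frac1{x_k}=-\frac{m(t)}t+\int_t^\infty\frac{m(s)-\bar m(s)}{s^2}\,ds+\int_t^\infty\frac{\bar m(s)}{s^2}\,ds .$$
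The first term is bounded by $A$. It vanishes in the iterated limit, by the Poisson limit and the law of large numbers. By (C2), the second term is tight uniformly in $t\ge1$ and also vanishes in that limit. The third equals
$$\frac1{\varrho(E)}\int_{\Delta t}^\infty\frac{dy}{y^2}\int_0^y\big[\varrho(E+u)-\varrho(E-u)\big]du .$$
As $\varrho$ is Hölder continuous, this is bounded and tends to the constant $h$ of (14). This proves (A1).

For $N$ independent levels with a bounded Hölder density $\varrho$, the Poisson limit and (C2) are immediate. The same proof of (A1) then applies.

*Shared orbitals.* By (C1), the expected number of pairs of levels in $[-t,t]$ which share an orbital is at most $Ct^2/M$. For $t\le N$ this is at most $Ct^{3/2}$. The actual number is therefore at most $At^{7/4}$ for all dyadic $t\le N$, with $A$ tight.

Since $|x_n|\le An$ for $n\le N/A$, an orbital occurs in at most $A'n^{7/8}$ of the first $n$ levels, with $A'$ tight. For $n>N/A$, the trivial bound $M\le C\sqrt{An}$ gives the same conclusion. ∎
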